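# Geometric Quantum Discord and Non-Factorization in Every Unitarily Invariant Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee, Basteiro, Das and Dorband related the Hilbert–Schmidt geometric discord of a pure state to non-factorization of its modular partition function. They identified the thermomixed double (TMD) as the best classical approximation to the thermofield double (TFD). We solve the optimization over measurement bases for all pure states in every unitarily invariant norm. For the $n$th Schatten norm we obtain the non-factorization formula with explicit error bounds. Its replica index is $n/(n-1)$ up to a transition, which for the BTZ black hole lies at $2n(n-1)(n-2)=1$. We also prove that a purification has the largest discord among all states with a given marginal. Finally, we compute the Hilbert–Schmidt discord of every dephased TFD state and of the "new" TMD state. The energy basis is optimal for all dephased TFD states if and only if $n=1$ or $n=2$.

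## 1 Introduction

In the AdS/CFT correspondence, the eternal black hole is dual to the thermofield double (TFD) state of two boundary theories [1]. Dephasing this state in the energy basis produces the thermomixed double (TMD) state, whose correlations are classical [2, 3]. The moments of such mixed states have been matched with wormhole partition functions [4]. It is therefore natural to ask how far a black hole state is from the classical states, and which partition functions measure this distance.

Banerjee, Basteiro, Das and Dorband [5] addressed this question with geometric quantum discord (GQD), the squared Hilbert–Schmidt distance to the states of zero discord [6]. They found that the TMD state is closest to the TFD state and that

$$
Q^{(2)}=1-\frac{Z(2\beta)}{Z(\beta)^2}. \tag{1.1}
$$

Discord thus signals that the partition function does not factorize. They also evaluated higher Schatten norms of the difference of these two states. They left open the information-theoretic meaning of those norms, the discord of the "new" TMD state of [4], and the extension to mixed states.

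The pure-state formula behind (1.1) is due to Luo and Fu [7]. The pure-state problem has also been solved for the Bures and Hellinger distances [8, 9]. For the trace and operator norms the answer follows from the work of Chen et al. [10], and a measurement-induced variant was solved in [11]. The remaining Schatten discords [12] pose a different difficulty, because these norms can increase under quantum channels [13, 14]. To our knowledge they have not been determined for pure states in general dimension. Recent work on holographic states [15] and dephased qudit pairs [16] evaluates the entropic discord, which is a different quantity.

Here we treat all unitarily invariant norms at once. After fixing notation in Sec. 2, we show in Sec. 3 that every classical approximation to a pure state can be replaced by one that is diagonal in the Schmidt basis and no worse in any such norm. In Sec. 4 we generalize (1.1) to every real $n>1$ and find that the optimality of the TMD state is special to $n=2$. Section 5 treats mixed states.

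## 2 Brief Review of Geometric Discord

A state has zero discord with respect to $B$ if it is quantum-classical (q-c),

$$
\chi=\sum_j\sigma_j\otimes|e_j\rangle\langle e_j|,\qquad \sigma_j\ge0,
$$

for some orthonormal basis $\{e_j\}$ of $B$. It is classical-classical (c-c) if it is diagonal in a product of two local orthonormal bases. Throughout, $\|\cdot\|$ is an arbitrary unitarily invariant norm and $\|X\|_n=(\operatorname{Tr}|X|^n)^{1/n}$. We set

$$
D(\rho)=\inf_{\chi\ \text{q-c}}\|\rho-\chi\|,\qquad Q^{(n)}(\rho)=\inf_{\chi\ \text{q-c}}\|\rho-\chi\|_n^n .
$$

These problems are non-convex because the basis $\{e_j\}$ varies.

A spectral formula for $Q^{(2)}$ of arbitrary states is stated in [17, Theorem 1]. We do not use it, since in general it is only a lower bound. For a Bell pair in $\mathbb C^2\otimes\mathbb C^3$, the matrix defined there has nonzero eigenvalues $\frac14,\frac14,\frac14,\frac1{12}$. The formula then gives $\frac13$, whereas the true value is $\frac12$ [7].

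Unless stated otherwise, the dimensions $d_A,d_B\ge2$ are finite. We write $d=\min(d_A,d_B)$ and

$$
|\psi\rangle=\sum_{k=1}^d\sqrt{p_k}\,|kk\rangle,\qquad p_1\ge p_2\ge\dots,\qquad \psi=|\psi\rangle\langle\psi| .
$$

The projector $P=\sum_k|kk\rangle\langle kk|$ has a complement of rank $M=d_Ad_B-d$. The TFD state has $p_k=e^{-\beta E_k}/Z(\beta)$, and $\rho_{\rm TMD}=\sum_kp_k|kk\rangle\langle kk|$.

For probability vectors, $r\prec p$ means that the sum of the $k$ largest entries of $r$ is at most that of $p$, for every $k$. Shorter vectors are padded with zeros. We use three standard facts [18, 19].

* **(F1)** If $r\prec p$, then $r$ is obtained from $p$ by finitely many steps of the form $(p_i,p_j)\mapsto(tp_i+(1-t)p_j,\,(1-t)p_i+tp_j)$, with $0\le t\le1$.
* **(F2)** Unital channels and compressions to a subspace do not increase $\|X\|$ for Hermitian $X$.
* **(F3)** The entrywise product satisfies $\|K\circ Y\|\le\|K\|_\infty\|Y\|$.

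## 3 Geometric Quantum Discord for Pure States in Any Norm

Majorization governs pure-state conversions by local operations and classical communication [20] and by incoherent operations [21]. The channels used there need not be unital, so they do not control general norms. We first show that the conversion can be done by a mixture of unitaries.

**Lemma.** *If $r\prec p$, there is a channel $\Lambda(Y)=\sum_\alpha w_\alpha U_\alpha YU_\alpha^\dagger$, with probabilities $w_\alpha$ and unitaries $U_\alpha$, that maps diagonal matrices to diagonal matrices and satisfies $U_\alpha\sqrt r=\sqrt p$ for every $\alpha$.*

*Proof.* Such channels can be composed, so it suffices to treat one step of (F1). Let $O$ be the real rotation of the $(i,j)$ plane with $\cos^2\theta=t$. Let $S_\pm$ multiply the $j$th coordinate by $\pm\mathrm i$.

The $i$th and $j$th entries of $S_\pm\sqrt p$ are real and imaginary respectively, so they do not interfere under $O$. The squared moduli of the entries of $OS_\pm\sqrt p$ are therefore exactly $r$. Hence $OS_\pm\sqrt p=F_\pm\sqrt r$ for diagonal unitaries $F_\pm$, and both unitaries

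$$
U_\pm=S_\pm^\dagger O^TF_\pm
$$

send $\sqrt r$ to $\sqrt p$.

For diagonal $Y$ we have $U_\pm YU_\pm^\dagger=S_\pm^\dagger(O^TYO)S_\pm$. The only off-diagonal entries are at $(i,j)$ and $(j,i)$, and they have opposite signs for $U_+$ and $U_-$. They cancel in the equal mixture. ∎

Now let $\chi$ have an orthonormal eigenbasis of product vectors $|a_ib_i\rangle$. Every q-c state has one, obtained by diagonalizing each $\sigma_j$. Put $r_i=|\langle a_ib_i|\psi\rangle|^2$.

For a set $I$ of $k$ indices, let $P_I$ project onto the span of the $a_i$ with $i\in I$. It has rank at most $k$, and $\sum_{i\in I}|a_ib_i\rangle\langle a_ib_i|\le P_I\otimes\mathbb 1$. Therefore

$$
\sum_{i\in I}r_i\le\operatorname{Tr}(P_I\psi_A)\le p_1+\dots+p_k,
$$

so $r\prec p$.

Use the product Schmidt basis $\{|kl\rangle\}$ as coordinates, so that $|\psi\rangle=\sqrt p$. Choose a unitary that takes the eigenbasis of $\chi$ to this basis, with phases such that $|\psi\rangle$ goes to $\sqrt r$. Then apply the channel of the lemma. Finally, average over the permutations of the $M$ vectors $|kl\rangle$ with $k\ne l$. Each composite unitary fixes $|\psi\rangle$, and the image of $\chi$ has the form

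$$
\chi_q=\sum_kq_k|kk\rangle\langle kk|+\frac{1-|q|}{M}(\mathbb 1-P),\qquad q_k\ge0,\quad |q|:=\sum_kq_k\le1. \tag{3.1}
$$

Thus $\psi-\chi_q$ is an average of unitary conjugates of $\psi-\chi$. The triangle inequality gives our main structural result.

**Result 1.** *For every pure state $\psi$ and every state $\chi$ with a product eigenbasis, there is a c-c state $\chi_q$ such that $\|\psi-\chi_q\|\le\|\psi-\chi\|$ in all unitarily invariant norms simultaneously. In particular,*

$$
D(\psi)=\min_q\|\psi-\chi_q\|. \tag{3.2}
$$

What remains in (3.2) is a convex problem in $d$ real variables. The distances from a pure state to the q-c, c-q and c-c states coincide in every such norm, which extends the equality of measures noted in [5]. The proof applies equally to any unitarily invariant divergence that is convex in its second argument.

If $p\prec p'$, the lemma maps $\psi_p$ to $\psi_{p'}$ and keeps $\chi_q$ diagonal. Hence $D(\psi_{p'})\le D(\psi_p)$. By Nielsen's theorem [20], $D$ cannot increase in a deterministic pure-state conversion by local operations and classical communication, even when the norm is not contractive.

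For Schatten norms, (3.2) reads

$$
Q^{(n)}(\psi)=\min_q\left[\|X_q\|_n^n+\frac{(1-|q|)^n}{M^{n-1}}\right],\qquad X_q=\sqrt p\,\sqrt p^{\,T}-\operatorname{diag}(q). \tag{3.3}
$$

**Infinite dimensions.** Suppose both Hilbert spaces are separable and infinite-dimensional, as in a CFT, and let $n>1$. Every q-c state is a trace-norm limit of q-c states supported on finite-dimensional local subspaces: keep finitely many $\sigma_j$, truncate them to finite rank, and renormalize.

If $\psi$ has finite Schmidt rank, these subspaces can be enlarged to contain its Schmidt vectors and to have arbitrarily large dimension. So (3.3) holds with $M=\infty$. The $n$th roots of both sides are 1-Lipschitz in $\psi$ for the trace norm. The formula, read as an infimum, therefore extends to every $\psi$.

## 4 Schatten Discord for the Thermofield Double State

### 4.1 A non-factorization formula for every $n$

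Fix $1<n<\infty$ and let $m=n/(n-1)$. We show that the role of $Z(2\beta)/Z(\beta)^2$ in (1.1) is taken over by

$$
W_n=\max_{q\ge0,\ |q|\le1}\ \sum_k\left(np_kq_k-q_k^n\right).
$$

The objective is concave. The Lagrange conditions give the maximizer

$$
q_k^*=(p_k-\nu)_+^{1/(n-1)}, \tag{4.1}
$$

where $\nu\ge0$ is the smallest number for which $|q^*|\le1$. For $n\ge2$ we have $|q^*|=1$. For $n\le2$ we have $\nu=0$, and so

$$
W_n=(n-1)\sum_kp_k^m=(n-1)\frac{Z(m\beta)}{Z(\beta)^m}\qquad(1<n\le2). \tag{4.2}
$$

For a general pure state, $Z$ is the modular partition function.

To compare $W_n$ with (3.3), fix $q$ and let $q_{(1)}\ge\dots\ge q_{(d)}$ be its ordered entries. Set $a=\sum_kp_kq_k\le p_1$. The matrix $X_q$ is a positive rank-one perturbation of $-\operatorname{diag}(q)$. By interlacing, its eigenvalues are $\lambda,-\mu_1,\dots,-\mu_{d-1}$, where

$$
q_{(i+1)}\le\mu_i\le q_{(i)},\qquad 1-a\le\lambda\le1 .
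$$

The lower bound on $\lambda$ comes from the test vector $\sqrt p$. Put $\mu_d=0$. Computing $\operatorname{Tr}X_q$ and $\operatorname{Tr}X_q^2$ gives

$$
\sum_i(q_{(i)}-\mu_i)=1-\lambda,\qquad \lambda^2+\sum_i\mu_i^2=1-2a+\sum_kq_k^2. \tag{4.3}
$$

Write $x^n=\frac n2x^2-g(x)$. The second identity in (4.3) yields the exact relation

$$
\begin{aligned}
\|X_q\|_n^n&=1-na+\sum_kq_k^n+R,\\
R&=g(1)-g(\lambda)+\sum_i\big[g(q_{(i)})-g(\mu_i)\big].
\end{aligned} \tag{4.4}
$$

On $(0,1)$ the derivative $g'(x)=n(x-x^{n-1})$ has the sign of $n-2$. Hence $R\ge0$ for $n\ge2$, and $R\le0$ for $n\le2$.

We also have $|g'(x)|\le nx^\gamma$ with $\gamma=\min(1,n-1)$. Comparing $x^{n-1}$ with its tangent at $x=1$ gives $|g'(x)|\le n|n-2|(1-x)$. Using the first identity in (4.3) and $1-\lambda\le a\le p_1$, we obtain

$$
|R|\le na\left(\tfrac12|n-2|\,p_1+q_{(1)}^\gamma\right). \tag{4.5}
$$

*The case $n\ge2$.* Since $R\ge0$, we have $1-Q^{(n)}\le W_n$. For the other direction take $q=q^*$, for which the last term of (3.3) vanishes. From $(q_k^*)^n\le p_kq_k^*$ we get $(n-1)a\le W_n$, and so $na\le2W_n$. Both $p_1$ and $q^*_{(1)}$ are at most $p_1^{1/(n-1)}$. Thus (4.5) gives $R\le n\,p_1^{1/(n-1)}W_n$.

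*The case $n\le2$.* Taking $q=q^*$ and using $R\le0$ gives $1-Q^{(n)}\ge W_n-M^{1-n}$. For the other direction let $q$ minimize $\|X_q\|_n$. Then $\|X_q\|_n\le\|X_0\|_n=1$, so (4.4) and (4.5) imply

$$
\sum_kq_k^n\le na+|R|\le5p_1 .
$$

It follows that $q_{(1)}^{n-1}\le\sqrt5\,p_1^{1/m}$, and hence $|R|\le3na\,p_1^{1/m}$. Insert this in (4.4) and apply Young's inequality $nxy-y^n\le(n-1)x^m$ with $x=(1+3p_1^{1/m})p_k$ and $y=q_k$. This bounds $1-Q^{(n)}$ by $(1+3p_1^{1/m})^mW_n$.

We have proved the following.

**Result 2.** *Every pure state satisfies*

$$
\big(1-n\,p_1^{1/(n-1)}\big)W_n\ \le\ 1-Q^{(n)}\ \le\ W_n\qquad(n\ge2), \tag{4.6}
$$

$$
W_n-M^{1-n}\ \le\ 1-Q^{(n)}\ \le\ \big(1+3p_1^{1/m}\big)^mW_n\qquad(1<n\le2). \tag{4.7}
$$

Since $|W_n(p)-W_n(p')|\le n\max_k|p_k-p_k'|$, the bounds pass to infinite dimensions with $M=\infty$. At $n=2$ the remainder $R$ vanishes and we recover (1.1).

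For a large black hole, $p_1$ is exponentially small in the entropy. Then $1-Q^{(n)}$ equals $W_n$ up to an exponentially small *relative* error. The state $\chi_{q^*}$ achieves this accuracy. For $n<2$ it is a subnormalized TMD state at inverse temperature $\beta/(n-1)$, completed by uniform noise on an arbitrarily large subspace. For $n>2$ its weights vanish above the energy at which $p_k=\nu$.

For $1<n<2$ one can see without any limit that *the TMD state is never optimal when the Schmidt rank is at least three*. Restrict $X=X_p$ to the support of $p$. Its negative eigenvalues satisfy $\mu_i>0$ and $\sum_i\mu_i=\lambda$. There are at least two of them, so $\mu_i<\lambda$. Therefore $X|X|^{n-2}\le\lambda^{n-2}X$, and the two sides differ. Along $q=(1-t)p$, the derivative of the bracket in (3.3) at $t=0$ is

$$
n\operatorname{Tr}\big[\operatorname{diag}(p)\,X|X|^{n-2}\big]<n\lambda^{n-2}\operatorname{Tr}\big[\operatorname{diag}(p)\,X\big]=0 .
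$$

### 4.2 The large-entropy limit

Consider a family of pure states on infinite-dimensional spaces, labeled by $N\to\infty$. Assume that

$$
\tau(s)=-\lim_{N\to\infty}\frac1N\ln\frac{Z(s\beta)}{Z(\beta)^s}
$$

exists and is finite for $s\ge1$, with $\tau(2)>0$. Then $p_1\to0$. The function $\tau$ is concave, $\tau(1)=0$, and $\tau(s)/s$ is nondecreasing.

**Result 3.** *For $1<n\le2$, we have $1-Q^{(n)}=e^{-N\tau(m)+o(N)}$. For $n>2$, suppose that*

$$
h(s)=\frac{\tau(s)}{s+1-m}
$$

*attains its maximum over $s\ge m$ at a point $s_*$ where $\tau$ is differentiable. Then $1-Q^{(n)}=e^{-Nh(s_*)+o(N)}$, and $h(s_*)<\tau(2)$.*

*Proof.* By Result 2 it suffices to estimate $W_n$. The first claim is (4.2). Let $n>2$ and $a=\sum_kp_kq_k^*$, so that $\|q^*\|_1=1$ and $\|q^*\|_n^n\le a$. For $s\ge m$, Hölder's inequality gives

$$
a\le\|p\|_s\,\|q^*\|_1^{1-m/s}\|q^*\|_n^{m/s}\le\|p\|_s\,a^{(m-1)/s}.
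$$

Hence $W_n\le na\le n\big(\sum_kp_k^s\big)^{1/(s+1-m)}$. Setting $s=s_*$ proves the upper bound.

For the lower bound, put $\ell=\tau'(s_*)$ and $K=\{k:|N^{-1}\ln p_k+\ell|\le\varepsilon\}$. Consider the distribution proportional to $p_k^{s_*}$. By Markov's inequality, the two tails outside $K$ have weight at most

$$
\exp N\big[\tau(s_*)-\tau(s_*\pm t)\pm t\ell-t\varepsilon+o(1)\big].
$$

Both tend to zero for small $t>0$. It follows that

$$
N^{-1}\ln|K|=s_*\ell-\tau(s_*)+O(\varepsilon)+o(1).
$$

Maximality of $h(s_*)$ gives $\ell\le h(s_*)$, with equality if $s_*>m$. This inequality is equivalent to $s_*\ell-\tau(s_*)\le(m-1)\ell$. Choose $q_k=\min(p_k^{m-1},|K|^{-1})$ on $K$ and $q_k=0$ elsewhere. Then $q_k^n\le p_kq_k$, and

$$
W_n\ge(n-1)\sum_{k\in K}p_kq_k\ge\exp\Big(-N\big[\tau(s_*)-(s_*-m)\ell+O(\varepsilon)+o(1)\big]\Big).
$$

We have $\tau(s_*)-(s_*-m)\ell=h(s_*)$ both when $s_*=m$ and when $s_*>m$. Letting $\varepsilon\to0$ proves the lower bound.

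Finally, for $m\le s<2$ we have $h(s)\le\tau(s)\le\frac s2\tau(2)<\tau(2)$. For $s\ge2$, concavity gives $\tau(s)\le(s-1)\tau(2)<(s+1-m)\tau(2)$. ∎

By (4.4), the TMD state satisfies

$$
1-\|\psi-\rho_{\rm TMD}\|_n^n\le n\,\frac{Z(2\beta)}{Z(\beta)^2}\qquad(n>2).
$$

Evaluating the norm at the TMD state therefore underestimates $1-Q^{(n)}$ by an exponentially large factor.

As an example, take two-dimensional CFTs with large central charge $c$ and a sparse light spectrum, on a circle of length $2\pi$. Their free energy is $\ln Z=\frac c{12}\max(\beta,4\pi^2/\beta)+o(c)$ [22]. Let $\beta<2\pi$ and choose $N$ to be the BTZ entropy $S=2\pi^2c/(3\beta)$.

For $s\beta<2\pi$ we then have $\tau(s)=\frac12(s-1/s)$, and $h'(s)$ has the sign of $2(n-1)-s-1/s$. For $n>2$ this gives

$$
s_*=\max\Big(m,\ n-1+\sqrt{n(n-2)}\Big).
$$

Provided $s_*\beta<2\pi$, this is the global maximum, because $\tau$ lies below its tangent at $s_*$. Put $s_*=m$ for $n\le2$. Whenever $s_*\beta<2\pi$, we obtain

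$$
-\lim_{c\to\infty}\frac{\ln(1-Q^{(n)})}{S}=
\begin{cases}
\dfrac{2n-1}{2n(n-1)}, & 1<n\le n_c,\\[3mm]
(n-1)\big(n-1-\sqrt{n(n-2)}\big), & n\ge n_c.
\end{cases} \tag{4.8}
$$

Here $n_c\approx2.19$ solves $2n(n-1)(n-2)=1$. The exponent is $3/4$ at $n=2$, as in (1.1), and $4-2\sqrt3$ at $n=3$.

## 5 Geometric Quantum Discord for Mixed Black Hole States

### 5.1 Discord and non-factorization for arbitrary states

Let $d_A\ge d_B$ and let $\rho$ be any state. Let $\psi$ be a pure state on the same space with $\psi_B=\rho_B$. Uniqueness of purifications gives a channel $\mathcal N$ on $A$ with $(\mathcal N\otimes\mathrm{id})(\psi)=\rho$. This channel may increase norms, so we modify it outside the range of $P$.

The operator $\Omega=\sum_k\mathcal N(|k\rangle\langle k|)\otimes|k\rangle\langle k|$ satisfies $0\le\Omega\le\mathbb 1$ and $\operatorname{Tr}(\mathbb 1-\Omega)=M$. Therefore

$$
\Gamma(Y)=(\mathcal N\otimes\mathrm{id})(PYP)+\frac{\operatorname{Tr}[(\mathbb 1-P)Y]}{M}\,(\mathbb 1-\Omega)
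$$

is a unital channel. It maps $\psi$ to $\rho$ and every $\chi_q$ to a q-c state. Combining (F2) with Result 1 gives the following.

**Result 4.** *In every unitarily invariant norm, $D(\rho)\le D(\psi)$.*

In particular, the TFD state has the largest discord among all two-sided states with its thermal marginal. The left-hand inequalities in (4.6) and (4.7) hold for every mixed state, with $p$ the spectrum of $\rho_B$. For Schatten norms this extends to infinite dimensions by the truncation in Sec. 3, since purifications of converging marginals can be chosen to converge. At $n=2$ the statement is

$$
\frac{Z(2\beta)}{Z(\beta)^2}\le1-Q^{(2)}(\rho).
$$

Thus discord forces a definite amount of non-factorization without any assumption of purity.

### 5.2 Partially decohered black holes

Now let $d_A=d_B$ and $V|k\rangle=|kk\rangle$. We call a mixture of the microstates $\sum_k\sqrt{p_k}\,e^{\mathrm i\alpha_k}|kk\rangle$ a *dephased TFD state*. It has the form

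$$
\rho=V\hat\rho V^\dagger,\qquad \hat\rho_{kk}=p_k. \tag{5.1}
$$

This subsection applies to all states of the form (5.1). Given a q-c state $\chi$, we write $\Pi$ for the dephasing of the measured side in the basis $\{e_j\}$ of $\chi$.

**The Hilbert–Schmidt norm.** To include the new TMD state, attach a c-c state $\omega=\sum_x|x\rangle\langle x|\otimes\omega_x$ on additional systems $A'B'$. The basis $\{e_j\}$ may entangle $B'$ with $B$. Since $\Pi$ is an orthogonal projection on operators and fixes $\chi$,

$$
\|\omega\otimes\rho-\chi\|_2^2\ge\operatorname{Tr}\omega^2\operatorname{Tr}\rho^2-\|\Pi(\omega\otimes\rho)\|_2^2 .
$$

Apply $\operatorname{Tr}T^2\le(\operatorname{Tr}T)^2$ to the positive operators $T=\langle e_j|\omega_x\otimes\rho|e_j\rangle$ on $A$. This gives

$$
\|\Pi(\omega\otimes\rho)\|_2^2\le\sum_{x,j}\langle e_j|\omega_x\otimes\rho_B|e_j\rangle^2\le\operatorname{Tr}\omega^2\operatorname{Tr}\rho_B^2 .
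$$

The resulting lower bound is attained by $\chi=\omega\otimes\rho_{\rm TMD}$. The argument holds verbatim in infinite dimensions, so

$$
Q^{(2)}(\omega\otimes\rho)=\operatorname{Tr}\omega^2\left(\operatorname{Tr}\rho^2-\frac{Z(2\beta)}{Z(\beta)^2}\right). \tag{5.2}
$$

For example, evolve the TFD state by $e^{-\mathrm itH_A}$ and average over $t$ with a probability measure $w$. Then

$$
Q^{(2)}=\iint dw(t)\,dw(t')\,\frac{|Z(\beta+\mathrm i(t-t'))|^2}{Z(\beta)^2}-\frac{Z(2\beta)}{Z(\beta)^2}. \tag{5.3}
$$

For a nondegenerate spectrum, this is the averaged spectral form factor minus its plateau value.

The new TMD state [4, Eqs. (2.10)–(2.13)] is a product of three factors:

* a TMD state with partition function $\tilde Z$;
* a TFD state with partition function $z$;
* a maximally mixed state of dimension $e^{S_0}$ on each side.

Taking the first and third factors as $\omega$ gives

$$
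Q^{(2)}(\rho^{\rm new}_{\rm TMD})=e^{-2S_0}\,\frac{\tilde Z(2\beta)}{\tilde Z(\beta)^2}\left(1-\frac{z(2\beta)}{z(\beta)^2}\right). \tag{5.4}
$$

**The trace norm.** The energy basis is also optimal for $n=1$. This is in essence the reduction of Chen et al. [10], and we include a short proof for (5.1). Let $\delta$ be the diagonal part of $\chi_B$. For a product of unit vectors $x\otimes y$, Cauchy–Schwarz gives

$$
\Big|\sum_k\bar z_kx_ky_k\Big|^2\le\sum_k|z_k|^2|y_k|^2 .
$$

Hence $V^\dagger\chi V\le\delta$ for every separable $\chi$. It follows that

$$
\|\rho-\chi\|_1=2\operatorname{Tr}(\rho-\chi)_+\ge2\operatorname{Tr}(\hat\rho-\delta)_+=\|\rho-V\delta V^\dagger\|_1 .
$$

**General norms.** The matrix $C_{kj}=|\langle k|e_j\rangle|^2$ is doubly stochastic. So $G=CC^T$ satisfies $0\le G\le\mathbb 1$. Direct computation gives

$$
V^\dagger(\rho-\Pi\rho)V=\hat\rho-G\circ\hat\rho .
$$

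Since $\Pi\chi=\chi$, (F2) bounds the norm of this matrix by $2\|\rho-\chi\|$. Its off-diagonal part is $Y-G\circ Y$, where $Y=\hat\rho-\operatorname{diag}(p)$. That part has norm at most $4\|\rho-\chi\|$.

Because $Y$ has zero diagonal, $G\circ Y=(G-\frac12\mathbb 1)\circ Y$. By (F3), this has norm at most $\frac12\|Y\|$. Thus $\|Y\|\le8\|\rho-\chi\|$.

**Result 5.** *For every state (5.1), the TMD state is a closest q-c state when $n=2$, and the energy basis is optimal when $n=1$. In every unitarily invariant norm and every finite dimension,*

$$
\tfrac18\|\rho-\rho_{\rm TMD}\|\le D(\rho)\le\|\rho-\rho_{\rm TMD}\| .
$$

### 5.3 When the energy basis fails

We finally show that $n=1$ and $n=2$ are the only Schatten indices for which the energy basis is always optimal. We use unnormalized states of equal trace, since normalization rescales all distances equally. Take

$$
\hat\rho=\begin{pmatrix}\eta&1&0&0\\1&L&1&0\\0&1&L&1\\0&0&1&\eta\end{pmatrix},\qquad \eta,L>0,\qquad \frac2{\sqrt{\eta L}}+\frac1L\le1 .
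$$

This is a dephased TFD state. To produce it, impose $\alpha_1=\alpha_2$, $\alpha_2=\alpha_3$ or $\alpha_3=\alpha_4$ with probabilities $1/\sqrt{\eta L}$, $1/L$ and $1/\sqrt{\eta L}$. With the remaining probability impose no constraint. In each case, draw the free phases independently and uniformly.

Let $Y$ be the off-diagonal part of $\hat\rho$. If $\chi$ is q-c in the energy basis, it commutes with $J=\mathbb 1\otimes\operatorname{diag}(1,-1,1,-1)$. Then

$$
2VYV^\dagger=(\rho-\chi)-J(\rho-\chi)J,
$$

so $\|\rho-\chi\|\ge\|Y\|$. We now construct a c-c state that does better.

For $\sigma=\pm1$, define

$$
\Phi_\sigma=\frac{|11\rangle+\sigma|44\rangle}{\sqrt2},\qquad \Xi_\sigma=\frac{|22\rangle+\sigma|33\rangle}{\sqrt2}.
$$

On $(\Phi_\sigma,\Xi_\sigma)$, the operator $VYV^\dagger$ acts as $\left(\begin{smallmatrix}0&1\\1&\sigma\end{smallmatrix}\right)$. Its eigenvalues there are $\sigma\varphi$ and $-\sigma/\varphi$, where $\varphi=(1+\sqrt5)/2$.

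Fix $\sigma$. Start from the TMD state and rotate the $(1,4)$ plane by $\theta$ on $A$ and by $-\sigma\theta$ on $B$. The result is a c-c state $\chi$. The rotation fixes $\Phi_{-\sigma}$ and $\Xi_\pm$. It sends $\Phi_\sigma$ to $\cos2\theta\,\Phi_\sigma+\sin2\theta\,\Psi$, where $\Psi$ is a unit vector in the span of $|14\rangle$ and $|41\rangle$.

Put $u=\sin^22\theta$, with $\theta>0$ small. The only block of $\rho-\chi$ that changes is the one on $(\Psi,\Phi_\sigma,\Xi_\sigma)$:

$$
\begin{pmatrix}-\eta u&-\eta\sqrt{u(1-u)}&0\\-\eta\sqrt{u(1-u)}&\eta u&1\\0&1&\sigma\end{pmatrix}.
$$

Its characteristic polynomial is

$$
x(x^2-\sigma x-1)-\eta u\,[1+\eta(x-\sigma)].
$$

The roots at $u=0$ are simple. The root at zero moves by $O(u)$. The other two satisfy $x-\sigma=1/x$ and move according to

$$
\frac{dx}{du}\bigg|_{u=0}=\frac{\eta\,(1+\eta/x)}{\sqrt5\,|x|}. \tag{5.5}
$$

For $1<n<\infty$, the small root contributes $O(u^n)=o(u)$. Therefore

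$$
\|\rho-\chi\|_n^n-\|Y\|_n^n=\frac{n\eta u}{\sqrt5}\Big[\sigma(\varphi^{n-2}-\varphi^{2-n})+\eta(\varphi^{n-3}+\varphi^{3-n})\Big]+o(u).
$$

If $n\neq2$, choose $\sigma=-\operatorname{sgn}(n-2)$ and $\eta$ small enough that the bracket is negative. Then take $L$ large enough to satisfy the constraint above. The difference is negative for small $u>0$.

For $n=\infty$, take $\sigma=-1$ and $\eta=1$. By (5.5), the three-dimensional block has norm below $\varphi$ for a small fixed $u>0$. Now change the weights of $\chi$ from $(\eta,L,L,\eta)$ to $(\eta-\kappa,L+\kappa,L+\kappa,\eta-\kappa)$, with $\kappa>0$ small. That block keeps its norm below $\varphi$ by continuity. The other block becomes $\left(\begin{smallmatrix}\kappa&1\\1&1-\kappa\end{smallmatrix}\right)$, with norm

$$
\tfrac12+\sqrt{1+(\tfrac12-\kappa)^2}<\varphi=\|Y\|_\infty .
$$

These inequalities are strict, so they survive a small change of the $p_k$ that removes all energy degeneracies. Together with Result 5, this gives a complete classification.

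**Result 6.** *Let $1\le n\le\infty$. Every dephased TFD state has a closest q-c state in $\|\cdot\|_n$ that is classical in the energy basis if and only if $n\in\{1,2\}$.*

## 6 Conclusion

We have extended the relation between geometric discord and non-factorization beyond the Hilbert–Schmidt norm and beyond pure states. For pure states the Schmidt basis is optimal in every unitarily invariant norm, although the optimal weights depend on the norm. The Schatten discords probe the partition function at the replica index $n/(n-1)$, or at $s_*$ beyond the transition. For mixed states, the purification bounds the discord, and the Hilbert–Schmidt discord of a dephasing black hole is given exactly by (5.2)–(5.4). Result 6 shows that the purity assumption in Result 1 cannot be dropped.

Three questions remain. For general $n$, the exact value (3.3) is a convex minimization, and our explicit formula holds only up to the errors in Result 2. Equation (4.8) does not cover $s_*\beta\ge2\pi$, where the Hawking–Page transition intervenes. Finally, we have not determined the best constant in Result 5.

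## References

1. J. Maldacena, *Eternal black holes in anti-de Sitter*, JHEP 04 (2003) 021.
2. A. del Campo and T. Takayanagi, *Decoherence in conformal field theory*, arXiv:1911.07861.
3. H. Verlinde, *ER = EPR revisited: On the entropy of an Einstein-Rosen bridge*, arXiv:2003.13117.
4. H. Verlinde, *Deconstructing the wormhole: Factorization, entanglement and decoherence*, arXiv:2105.02142.
5. S. Banerjee, P. Basteiro, R. N. Das and M. Dorband, *Geometric quantum discord signals non-factorization*, arXiv:2305.04952.
6. B. Dakić, V. Vedral and Č. Brukner, *Necessary and sufficient condition for nonzero quantum discord*, Phys. Rev. Lett. 105 (2010) 190502.
7. S. Luo and S. Fu, *Evaluating the geometric measure of quantum discord*, Theor. Math. Phys. 171 (2012) 870.
8. D. Spehner and M. Orszag, *Geometric quantum discord with Bures distance*, arXiv:1304.3334.
9. W. Roga, D. Spehner and F. Illuminati, *Geometric measures of quantum correlations: characterization, quantification, and comparison by distances and operations*, arXiv:1510.06995.
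10. J. Chen, S. Grogan, N. Johnston, C.-K. Li and S. Plosker, *Quantifying the coherence of pure quantum states*, arXiv:1601.06269.
11. M. Piani, V. Narasimhachar and J. Calsamiglia, *Quantumness of correlations, quantumness of ensembles and quantum data hiding*, New J. Phys. 16 (2014) 113001.
12. T. Debarba, T. O. Maciel and R. O. Vianna, Phys. Rev. A 86 (2012) 024302; F. M. Paula, T. R. de Oliveira and M. S. Sarandy, *Geometric quantum discord through the Schatten 1-norm*, arXiv:1302.7034.
13. M. Piani, *The problem with the geometric discord*, arXiv:1206.0231.
14. X.-D. Cui, C. L. Liu and D. M. Tong, *Examining the validity of Schatten-p-norm-based functionals as coherence measures*, arXiv:2009.05895.
15. T. Mori, *Quantum correlation beyond entanglement: Holographic discord and multipartite generalizations*, arXiv:2506.02131.
16. A. Akhound, *Exact closed-form quantum correlations of maximally entangled qudit states under arbitrary non-Markovian pure dephasing*, arXiv:2607.19702.
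17. E. R. Loubenets and L. Hanotel, *Geometric quantum discord of an arbitrary two-qudit state: the exact value and general upper bounds*, arXiv:2403.09342.
18. R. Bhatia, *Matrix Analysis*, Springer (1997), Chapters II–IV.
19. R. A. Horn and C. R. Johnson, *Topics in Matrix Analysis*, Cambridge University Press (1991), Section 5.5.
20. M. A. Nielsen, *Conditions for a class of entanglement transformations*, Phys. Rev. Lett. 83 (1999) 436.
21. S. Du, Z. Bai and Y. Guo, *Conditions for coherence transformations under incoherent operations*, arXiv:1503.09176; A. Winter and D. Yang, *Operational resource theory of coherence*, arXiv:1506.07975.
22. T. Hartman, C. A. Keller and B. Stoica, *Universal spectrum of 2d conformal field theory in the large c limit*, arXiv:1405.5137.
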